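\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\hgt{{\rm ht}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Configurations of lines in space and the structure of\\ grid sets with few distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in the plane that determines $O(n/\sqrt{\log n})$ distinct distances. Erd\H{o}s asked whether some line must contain about $n^{1/2}$ points of $P$, or at least $n^c$ of them for a fixed $c>0$. The known lower bounds are logarithmic. We obtain the optimal exponent for all subsets of an integer grid of polynomial size: some line contains $n^{1/2-o(1)}$ points of $P$, and $n^{1/2+o(1)}$ lines cover all but $o(n)$ points of $P$. It suffices to assume that $P$ determines at most $n/(\log\log n)^3$ distances.

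The proof starts from the Elekes--Sharir configuration of lines in space. Reducing it modulo a prime, we show that a typical intersecting pair of lines belongs to a large concurrent family or to a large coplanar family. This produces very rich isometries of $P$, from which we build a long line.
\end{abstract}

\section{Introduction}

For a set $P$ of $n$ points in the plane, let $D(P)$ be the number of distinct distances between its points. The $\sqrt n\times\sqrt n$ grid has $D(P)=O(n/\sqrt{\log n})$, and Guth and Katz~\cite{GK} proved that $D(P)=\Omega(n/\log n)$ for every $P$.

We consider the inverse question: what does a set with few distances look like? Erd\H{o}s~\cite{Erd} asked whether the extremal sets have lattice structure. As a first step he proposed to find a line with $\Omega(n^{1/2})$, or even $n^c$, of the points. The problem is usually posed for all sets with $D(P)=O(n/\sqrt{\log n})$, and it is open for every $c>0$ (see \cite{BRW,She}). An argument of Szemer\'edi gives $\Omega(\sqrt{\log n})$ collinear points, and a refinement gives $\Omega(\log n)$ (see \cite{She}, and \cite{LSZ} for related results). In the other direction, no line contains more than $n^{43/52+o(1)}$ of the points~\cite{RRS}.

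In this paper we obtain the conjectured exponent when the points have integer coordinates of polynomial size.

\begin{theorem}\label{main}
For all $A\ge1$ and $\eps>0$ there are constants $C,n_0$ with the following property. Let $P\subset\Z^2$ consist of $n\ge n_0$ points of norm at most $n^A$, and suppose that
$$D(P)\le \frac{n}{C(\log\log n)^2}.$$
Then some line contains at least $n^{1/2-\eps}$ points of $P$.
\end{theorem}

\begin{corollary}\label{cover}
Fix $A$, and let $P\subset \Z^2$ consist of $n$ points of norm at most $n^A$, with $D(P)\le n/(\log\log n)^3$. Then all but $o(n)$ points of $P$ can be covered by $n^{1/2+o(1)}$ lines.
\end{corollary}

The square grid shows that both exponents are best possible. The constant $A$ is arbitrary, so $P$ may be far too sparse in the ambient grid for a density argument to give even three collinear points. We know of no earlier bound for such sets beyond the logarithmic ones. We do not settle the problem for arbitrary planar sets, since the size of the coordinates is used throughout, and we do not remove the $\eps$.

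Behind the proof is the framework of Elekes and Sharir~\cite{ES}, in the form described by Raz~\cite{Raz}. There, concurrent lines correspond to orientation-preserving congruences, coplanar lines to orientation-reversing ones, and lines that are both concurrent and coplanar to collinear points. We recall this in Section~\ref{sec:lines}. In Section~\ref{sec:ways} we play concurrency against coplanarity. We find a number $r$, at most a small power of $n$, such that $P$ has nearly the maximum possible number of isometries that match $n/r$ points. In Sections~\ref{sec:height} and~\ref{sec:small} we show that the rotations involved have small height, and that $P$ has additive structure with losses much smaller than $r$. In Section~\ref{sec:proof} we pass from scale $r$ to scale $n$ and obtain the line.

Several of our devices have precedents. We repeatedly use the principle of Gallagher's larger sieve~\cite{Gal}, that a small nonzero integer has few prime factors. Lemma~\ref{edges} uses a determinant in the manner of Bombieri and Pila~\cite{BP}. The covering arguments of Section~\ref{sec:proof} are in the spirit of Katz and Tao's work on approximate rings (see \cite[Section 2.8]{TV}). Valuations and heights of rotations, and the passage to a maximizing subconfiguration, appear in recent work of OpenAI on planar distances~\cite{OAI}; see Solymosi~\cite{Sol}.

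\paragraph{Conventions.} We identify $\Z^2$ with $\Z[i]$ and put $L:=\log n$ and $K:=C\log^2L$, so that $D(P)\le n/K$. We first choose constants $\delta,\gamma>0$, sufficiently small in terms of $A$ and $\eps$. Then we choose $C$, and finally $n_0$. The \emph{height} of $\alpha/\beta\in\Q(i)$, written in lowest terms, is $\hgt(\alpha/\beta):=\max(|\alpha|^2,|\beta|^2)$. Gaussian primes are taken up to units. Standard tools are collected in the Appendix.

\section{Isometries as points and planes}\label{sec:lines}

Regard real projective $3$-space as $(\C^2\setminus\{0\})/\R^*$. For $a,b\in\C$ define the line
$$\ell_{a,b}:=\{(u,\,ub-\bar ua)\mid u\in\C^*\}.$$
Up to a projective transformation, these are the lines of \cite{ES,GK,Raz}. A point $(u,w)$ with $u\ne0$ lies on $\ell_{a,b}$ if and only if the isometry $g(z)=(\bar uz+w)/u$ maps $a$ to $b$. A plane ${\rm Re}(sw+tu)=0$ contains $\ell_{a,b}$ if and only if $s\neq0$ and the isometry $\sigma(z)=(\bar s\bar z-t)/s$ maps $a$ to $b$. We therefore identify orientation-preserving isometries $g$ with points, and orientation-reversing isometries $\sigma$ with planes. The \emph{rotation} of $g(z)=\lambda z+z_0$ is $\lambda$.

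Let $X,Y\subset\C$ be finite. For an isometry $h$ put
$$S_h:=\{a\in X\mid h(a)\in Y\}.$$
A \emph{quadruple} is a tuple $(a,c,b,d)\in X^2\times Y^2$ with $|a-c|=|b-d|\ne0$. Its lines $\ell_{a,b},\ell_{c,d}$ meet in a point $g$ and span a plane $\sigma$. We call $(g,\sigma)$ the \emph{pencil} of the quadruple. Note that $g$ and $\sigma$ agree exactly on the line through $a$ and $c$.

\begin{theorem}[Guth and Katz~\cite{GK}]\label{GK}
Consider at most $t$ lines in real projective $3$-space, with at most $\sqrt t$ in any plane. For $3\le k\le\sqrt t$, there are $O(t^{3/2}/k^2)$ points on at least $k$ of the lines. The same holds for $k=2$ if every regulus (smooth doubly ruled quadric) contains $O(\sqrt t)$ of the lines. Moreover, if $|X|,|Y|\le n$ and $k\ge2$, then
\begin{equation}\label{rich}
|\{g \mid |S_g|\ge k\}|=O(n^3/k^2).
\end{equation}
\end{theorem}

By dyadic summation, $O(n^3\log 2R)$ quadruples have $|S_g|\ge n/R$, so there are $O(n^3L)$ quadruples in all. Also, the sum of $|S_g|$ over all $g$ with $|S_g|\ge2$ is $O(n^3)$.

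\begin{lemma}\label{peel}
Every set of $t$ lines contains disjoint groups, each concurrent or contained in a regulus, such that the intersecting pairs that do not lie in a common group span $O(t^{3/2})$ planes.
\end{lemma}
\begin{proof}
While more than $\sqrt t$ of the remaining lines pass through a point or lie on a regulus, remove all of those lines as a group. There are at most $\sqrt t$ groups. A line that survives the removal of a group spans at most four planes with the lines of that group. The lines that are never removed span $O(t^{3/2})$ planes, by the projective dual of the case $k=2$ of Theorem~\ref{GK}.
\end{proof}

\section{Concurrency versus coplanarity}\label{sec:ways}

In this section implied constants may depend on $A$ and $\delta$. The point of the following bound is that it has no logarithmic factor.

\begin{proposition}\label{ways}
Let $X,Y\subset\Z[i]$ be sets of $n$ points of modulus at most $n^A$. There are $O(n^3)$ pencils $(g,\sigma)$ with $|S_g|\le n^{1-4\delta}$ and $|S_\sigma|\le n^{2\delta}$.
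\end{proposition}
\begin{proof}
Choose a prime $p\equiv3\pmod4$ in $[n^{3\delta},n^{4\delta}]$ at random, with probability proportional to $(\log p)/p$. These weights sum to $\Theta(L)$. Hence, for every nonzero $w\in\Z[i]$ with $|w|\le n^{O(1)}$,
\begin{equation}\label{randp}
{\mathbb E}\,[\,p\cdot 1_{p\mid w}\,]=O(1).
\end{equation}
A \emph{cell} is a map $z\mapsto\lambda z+z_0$ of the field $\Z[i]/p$ with $\lambda\bar\lambda=1$. The line $\ell_{a,b}$, for $(a,b)\in X\times Y$, belongs to the $p+1$ cells that map $a$ to $b$. Since $p$ is prime in $\Z[i]$, the point $g$ of any pencil reduces modulo $p$ to a cell, and all our lines through $g$ belong to this cell. Let $t_\omega$ be the number of lines in the cell $\omega$.

Two lines $\ell_{a,b},\ell_{c,d}$ share a cell only if $p$ divides $|a-c|^2-|b-d|^2$, an integer that vanishes for $O(n^3L)$ pairs of lines. They share more than one cell only if $p\mid a-c$ and $p\mid b-d$. By \eqref{randp} and Markov's inequality, with probability at least $0.9$ there are $O(n^4/p)$ pairs of lines that share a cell, and each of $X,Y$ has $O(n^2/p)$ congruent pairs of points. Then $\sum t_\omega^2=O(n^4/p)$. As $\sum t_\omega=n^2(p+1)$, the Cauchy--Schwarz inequality gives
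\begin{equation}\label{eff}
\sum_\omega t_\omega^{3/2}=O(n^3).
\end{equation}

Call a pencil $(g,\sigma)$ \emph{separated} if no other pencil $(g',\sigma)$ has $g'\equiv g\pmod p$. If such a $g'$ exists, then it agrees with $\sigma$ on two points of $S_\sigma$, and $g$ cannot agree with $\sigma$ on both. So some $x\in S_\sigma$ has $\sigma(x)\ne g(x)$ and $\sigma(x)\equiv g(x)$. By \eqref{randp}, for a pencil as in the statement this has probability $O(n^{2\delta}/n^{3\delta})$. We can therefore fix $p$ so that \eqref{eff} holds and at least half of these pencils are separated.

Apply Lemma~\ref{peel} to the lines of each cell. For every separated pencil $(g,\sigma)$ as in the statement, choose two lines $\ell,\ell'$ that define it, and consider the groups in the cell of $g$.
\begin{itemize}
\item If $\ell,\ell'$ are not in a common group, we use that the cell and $\sigma$ determine the pencil. By \eqref{eff} there are $O(n^3)$ such pencils.
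\item If they are in a concurrent group, then the cell and $\ell$ determine $g$. There are at most $n^2(p+1)n^{1-4\delta}=O(n^3)$ such pencils.
\item If they are in a group on a regulus, then $g$ and $\ell$ determine $\ell'$, because a regulus has only two lines through each point. There are at most $\sum_g|S_g|=O(n^3)$ such pencils.\qedhere
\end{itemize}
\end{proof}

We next find many pairs of points for which one of $S_g,S_\sigma$ is always small.

\begin{lemma}\label{edges}
There is a set $E$ of $\Omega(n^2)$ ordered pairs $(a,c)$ of distinct points of $P$ such that the line $ac$ contains $O(1)$ points of $P$, and every quadruple $(a,c,b,d)\in P^4$ satisfies $\min(|S_g|,|S_\sigma|)\le n^{2\delta}$.
\end{lemma}
\begin{proof}
Consider the Gaussian primes $\pi$ whose norm $p=|\pi|^2$ is a prime in $[n^{1-\delta},n^{1-\delta/2}]$. We have $\sum_\pi1/p=\Omega(1)$, and each nonzero difference $a-c$ is divisible by $O(1)$ of them. Call a residue class modulo $\pi$ \emph{small} if it contains at most $n^{2\delta}$ points of $P$.

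If fewer than $n/2$ points lie in small classes, then $\pi$ divides $a-c$ for $\Omega(n^{1+2\delta})$ pairs $a\ne c$. So there are $O(n^{1-2\delta})$ such primes, and they contribute $o(1)$ to $\sum1/p$. For every other $\pi$, at least $n^2/(8p)$ pairs of distinct points lie in a common small class. Hence, for a constant $c_0>0$, at least $c_0n^2$ pairs lie in a common small class modulo some $\pi$.

Let $E_1$ be the set of these pairs for which such a $\pi$ can be chosen with $p\mid a-c$, and fix this choice for each unordered pair. We claim that $|E_1|\le c_0n^2/2$. Let $e$ be a large constant and put $N=\binom{e+2}2$. Choose $N$ independent random points of $P$, and evaluate at them the $N$ monomials of degree at most $e$ in the two real coordinates. The determinant is an integer of absolute value at most $N!\,n^{AeN}$.

A curve of degree at most $e$ contains $O(e\,D(P))=o(n)$ points of $P$. Indeed, for each irreducible component choose a point of $P$ about which the component is not a circle, and apply B\'ezout's theorem to the circles about that point. Adding one row at a time, we see that the determinant is nonzero with probability $1-o(1)$. Also with probability $1-o(1)$, no sampled pair from $E_1$ has a third sample point in its small class. Then the sampled pairs from $E_1$ with a given $p$ are disjoint, and each gives two rows that are congruent modulo $p$. Each such pair thus contributes a factor $p\ge n^{1-\delta}$ to the determinant, so there are at most $2AeN$ of them. It follows that $\binom N2|E_1|/n^2\le2AeN+o(1)$, which proves the claim for large $e$.

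A line contains at most $D(P)+1=o(n)$ points of $P$. By the Szemer\'edi--Trotter theorem, $O(n^2/s)+o(n^2)$ pairs lie on lines with more than $s$ points. Discard these pairs, for a large constant $s$, as well as $E_1$. Let $E$ be the set of remaining pairs.

Let $(a,c)\in E$, with prime $\pi$, and put $z=a-c$. Then $\pi\mid z$ and $\pi\nmid\bar z$. If $z'=b-d$ satisfies $z'\bar z'=z\bar z$, then $\pi$ divides the denominator of $z'/z$ or of $\bar z'/z$. In the first case $S_g$ lies in the class of $a$ modulo $\pi$, since $(z'/z)(x-a)\in\Z[i]$ for $x\in S_g$. In the second case the same holds for $S_\sigma$.
\end{proof}

\begin{proposition}\label{scale}
For $X=P$ and a suitable $Y\in\{P,\bar P\}$, there are a number $r$ with
$$\exp(\Omega(K))\le r\le 2n^{4\delta}$$
and a set $\mathcal Q$ of at least $n^3/L$ quadruples, all with $n/r\le|S_g|\le2n/r$, such that each pair $(a,c)$ and each pair $(b,d)$ occurs in at most $Ln$ of them.
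\end{proposition}
\begin{proof}
Split $E$ into groups of $\lfloor K|E|/(2n)\rfloor$ pairs of equal length. At most $|E|/2$ pairs are left over. Two pairs in the same group form a quadruple. This gives $\Omega(Kn^3)$ quadruples, and each pair occurs at most $Kn\le Ln$ times on either side.

Conjugating $b$ and $d$ exchanges the roles of $S_g$ and $S_\sigma$. So for one choice of $Y$, at least half of the quadruples have $|S_\sigma|\le n^{2\delta}$. Each pencil arises from $O(1)$ of them, because the line $ac$ has $O(1)$ points. By Proposition~\ref{ways}, all but $O(n^3)$ of them have $|S_g|>n^{1-4\delta}$. For a small constant $c_1>0$, at most half of the rest have $|S_g|\ge ne^{-c_1K}$. Now take the most popular dyadic range of $|S_g|$.
\end{proof}

From now on $r$ is fixed and $k:=n/r$. As $C$ is large, we have
\begin{equation}\label{rbig}
r^{\gamma}\ge\exp(16\log^2L).
\end{equation}
In particular, $r^\gamma$ exceeds every fixed power of $L$.

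\section{Rotations of small height}\label{sec:height}

\begin{proposition}\label{height}
There are sets $X,Y\subset\Z[i]$ similar to $P$, with points of modulus at most $2n^{2A}$, and a set $\mathcal S$ of orientation-preserving isometries with the following properties. Every $g\in\mathcal S$ has $k\le|S_g|\le2k$, and its rotation has height at most $r^B$, where $B=O(A)$. Moreover, $\sum_{g\in\mathcal S}|S_g|^2\ge n^3/(2L^7)$.
\end{proposition}
\begin{proof}
We start from Proposition~\ref{scale}. The implied constants in this proof are absolute.

\smallskip\noindent\emph{Few rotations.} Let $\mathcal S_0$ be the set of points $g$ of the quadruples of $\mathcal Q$. By \eqref{rich}, $|\mathcal S_0|=O(nr^2)$. The denominator of the rotation of $g$ divides all differences in $S_g$. By Lemma~\ref{div}, $\mathcal S_0$ therefore has at most $r^2n^{o(1)}\le n^{1/2}$ rotations.

Let $\mathcal T\subset\mathcal S_0$ with $|\mathcal T|\ge n/r$. By Cauchy--Schwarz, at least $|\mathcal T|^2/(2r^2)$ pairs $g,h\in\mathcal T$ have $|g(S_g)\cap h(S_h)|\ge n/(2r^2)$. By \eqref{rich}, applied to $P$ and itself, $g^{-1}h$ takes $O(nr^4)$ values on these pairs. So the equation $g^{-1}h=g'^{-1}h'$ has $\Omega(|\mathcal T|^3/r^9)$ solutions in $\mathcal T$. In Theorem~\ref{affine} we may take $M=\max(m,n^{1/2})$, and we conclude that at least $n/r^{20}$ members of $\mathcal T$ have the same rotation.

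Hence fewer than $n/r$ members of $\mathcal S_0$ have a rotation that occurs fewer than $n/r^{20}$ times in $\mathcal S_0$. Discard their $O(n^3/r^3)$ quadruples. At most $r^{23}$ rotations remain.

\smallskip\noindent\emph{Additive pieces.} Decompose $X$ and $Y$ by Lemma~\ref{decomp} with $\Theta=r^{100}$. For each $\lambda$, Cauchy--Schwarz shows that $O(n^3/r^{25})$ solutions of $b-d=\lambda(a-c)$ involve $X_0$ or $Y_0$. Discard these. Label each remaining quadruple by $\lambda$ and by the pieces $X(a),X(c),Y(b),Y(d)$ that contain its points. There are $r^{O(1)}$ labels, so after discarding at most $n^3/r$ further quadruples, each label in use occurs $n^3/r^{O(1)}$ times.

Fix such a label. By fixing two of the four points in the best way, we see that in each of the pairs
$$(X(a),X(c)),\qquad (Y(b),Y(d)),\qquad(\lambda X(a),Y(b)),$$
the first set meets a translate of the second in $n/r^{O(1)}$ points. The triangle inequality through this intersection shows that all three Ruzsa distances are $O(\log r)$.

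For $a\in X$, let $\mathcal N(a)$ be the set of $c$ such that $(a,c)$ occurs in a remaining quadruple. Define $\mathcal N(b)\subset Y$ in the same way. At most $2n^3/L^2$ quadruples have $|\mathcal N(a)|<n/L^3$ or $|\mathcal N(b)|<n/L^3$, so at least $n^3/(2L)$ do not. By averaging, there are $c^*\in X$ and $d^*\in Y$ such that $c^*\in\mathcal N(a)$ and $d^*\in\mathcal N(b)$ for at least $n^3/(2L^7)$ quadruples. Let $\mathcal S$ be the set of their points $g$, and put $U=X(c^*)$. Every rotation $\lambda$ of $\mathcal S$ satisfies $d(\lambda U,Y(d^*))=O(\log r)$.

\smallskip\noindent\emph{Powers.} Let $\mu$ be a ratio of two rotations of $\mathcal S$. Then $d(U,\mu U)=O(\log r)$, and so $|U-\mu^jU|\le r^{O(j)}|U|$ for all $j\geq 1$. As $\delta$ is small, there is an integer $j\ge1$ with $j=\Omega(L/\log r)$ for which this is less than $|U|^2$. Then $\mu^j$ is a ratio of two nonzero differences of $U$. Hence $\hgt(\mu)^j\le4n^{2A}$, that is, $\hgt(\mu)\le r^{O(A)}$.

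Finally, fix one rotation $\alpha/\beta$ of $\mathcal S$, in lowest terms, and replace $X,Y$ by $\alpha X,\beta Y$. The isometries carry over, with the same values of $|S_g|$, and their rotations are divided by $\alpha/\beta$.
\end{proof}

\section{Small primes and additive structure}\label{sec:small}

Let $X,Y,\mathcal S$ be as in Proposition~\ref{height}. We write $x\lesssim y$ if $x\le r^{O(\gamma)}y$, where the constant in the exponent depends only on $A$. The pieces of the previous section lose a large power of $r$. The main result of this section reduces the loss to a small power.

\begin{proposition}\label{additive}
There are $U\subset X$ and $V\subset Y$ with $|U|,|V|\gtrsim n$ and $|U-U|,|V-V|\lesssim n$, and a set $\Lambda$ of $\gtrsim r$ rotations of $\mathcal S$, with the following property. For each $\lambda\in\Lambda$ there is $W_\lambda\subset U$ with $|W_\lambda|\gtrsim k$ such that $V$ contains a translate of $\lambda W_\lambda$.
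\end{proposition}

We will show that $a-c$ nearly determines the rotation of a typical quadruple. The difficulty is that $a-c$ might have very many small prime factors. In this section, multiplicative constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\gamma$ and $A$.

\subsection{An extremal pair}

Put $\eta=1/\log L$. For nonempty $X'\subset X$ and $Y'\subset Y$ define
$$e(X',Y'):=\sum_{g\in\mathcal S}\big(|X'\cap g^{-1}Y'|-2\big)_+^2 .$$
A plane contains at most $\min(|X'|,|Y'|)$ of the lines $\ell_{a,b}$ with $(a,b)\in X'\times Y'$. So Theorem~\ref{GK} gives $e(X',Y')=O(L(|X'||Y'|)^{3/2})$. Choose $X',Y'$ to maximize $e(X',Y')/(|X'||Y'|)^{3/2-\eta}$. Since $e(X,Y)\ge n^3/L^8$, we get $(|X'||Y'|/n^2)^\eta\ge L^{-10}$. By \eqref{rbig}, it follows that $e(X',Y')\ge n^3r^{-\gamma}$.

Put $S'_g=X'\cap g^{-1}Y'$. Choose $g\in\mathcal S$ with probability proportional to $|S'_g|^2$, choose $a,c\in S'_g$ uniformly and independently, and put $b=g(a)$ and $d=g(c)$. Let $\lambda$ be the rotation of $g$. Write $\rho$ for the density of a subset of $X'$ or of $Y'$.

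We have $\sum|S'_g|=O(n^2r)$ and $s^2\le(s-2)_+^2+4s$. So maximality gives, for all families of disjoint sets $X_i\subset X'$ and $Y_j\subset Y'$,
\begin{equation}\label{E1}
\Pr[\,a,c\in X_i\text{ and }b,d\in Y_j\text{ for some }i,j\,]\le\sum_i\rho(X_i)^{3/2-\eta}\sum_j\rho(Y_j)^{3/2-\eta}+n^{-1/2}.
\end{equation}
Deleting a set $Z$ from $X'$ lowers $e$ by at least $\rho(Z)e(X',Y')$, by maximality, and by at most $2\sum_g|S'_g||S'_g\cap Z|$. Hence
\begin{equation}\label{E2}
\Pr[c\in Z]\ge\rho(Z)/3,
\end{equation}
and the same holds in $Y'$.

Let $(\tilde g,\tilde\lambda,\tilde c,\tilde d)$ be a second sample, conditionally independent of the first given $(a,b)$. Given $(a,b)$, the rotation determines $g$, and $g$ has probability proportional to $|S'_g|\le2k$. Therefore
\begin{equation}\label{diag}
\Pr[\lambda=\tilde\lambda]\le\frac{2k\,n^2}{\sum_g|S'_g|^2}\le2r^{\gamma-1}.
\end{equation}

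\subsection{One prime at a time}

Call a Gaussian prime $\pi$ \emph{small} if $|\pi|^2\le L^{1/\gamma}$. Let $v_\pi$ be its valuation and put
$$\phi_\pi:=\Pr[v_\pi(\lambda)\ne0]+\Pr[v_\pi(\lambda-\tilde\lambda)>0]+L^{-1-1/\gamma}.$$
The height bound and \eqref{diag} give
\begin{equation}\label{budget}
\sum_{\pi\text{ small}}\phi_\pi\log|\pi|^2\le5B\log r.
\end{equation}

\begin{lemma}\label{local}
For every small $\pi$ there is an integer $y=y_\pi\ge0$ such that $v_\pi(a-c)=v_\pi(b-d)=y$ with probability $1-O(\phi_\pi)$. Moreover, there are residue classes $X^*\subset X'$ and $Y^*\subset Y'$ modulo $\pi^y$ of density $1-O(\phi_\pi)$.
\end{lemma}
\begin{proof}
We drop the index $\pi$. We may assume that $\phi$ is smaller than any given constant, since otherwise $y=0$ works. Call $g$ \emph{regular} if $v(\lambda)=0$. For regular $g$ we have $v(a-c)=v(b-d)$. Fix a small absolute constant $\tau>0$, and let $y$ be maximal with $\Pr[v(a-c)\ge y]\ge1-\tau$.

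\smallskip\noindent\emph{Classes modulo $\pi^y$.} Let $X^*,Y^*$ be the largest classes, and let $\alpha$ be the larger of the densities of their complements. Applying \eqref{E1} to all classes gives $1-2\tau\le(\rho(X^*)\rho(Y^*))^{0.4}$, so $\alpha\le5\tau$.

Suppose that $g$ maps no point of $X^*$ into $Y^*$. Then half of $S'_g$ lies outside $X^*$, or half of $g(S'_g)$ lies outside $Y^*$. By \eqref{E1}, such $g$ have total probability at most $8\alpha^{1.4}+8n^{-1/2}$. For every other regular $g$, we have $a\notin X^*$ if and only if $b\notin Y^*$. By Cauchy--Schwarz and \eqref{E1},
$$\Pr[a\notin X^*,\ b\notin Y^*]^2\le\Pr[a,c\notin X^*,\ b,d\notin Y^*]\le\alpha^{2.8}+n^{-1/2}.$$
So $\Pr[a\notin X^*]$ and $\Pr[b\notin Y^*]$ are both at most $9\alpha^{1.4}+2\phi$. By \eqref{E2}, one of them is at least $\alpha/3$. As $\tau$ is small, we get $\alpha=O(\phi)$, and hence $\Pr[v(a-c)<y]=O(\phi)$.

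\smallskip\noindent\emph{Classes modulo $\pi^{y+1}$.} From now on, classes and congruences are modulo $\pi^{y+1}$. Let $\theta$ be the largest density of a class in $X'$ or $Y'$. By \eqref{E1},
\begin{equation}\label{coll}
\Pr[a\equiv c]\le\theta^{1-2\eta}+2\phi.
\end{equation}
Since $\phi^{-\eta}=O(1)$, it suffices to prove that $\theta=O(\phi)$. We may thus assume that $\theta/\phi$ exceeds a large constant. In particular, $\theta^{-\eta}=O(1)$. The argument is symmetric in $X'$ and $Y'$, so suppose that $\theta=\rho(Z)$ for a class $Z\subset X'$.

Take $j$ classes on one side and a family $\mathcal F$ of classes on the other. Let $\psi$ be the probability that $g$ is regular and that $c,d$ both lie in chosen classes. By Cauchy--Schwarz and \eqref{E1},
\begin{equation}\label{psi}
\psi^2/j\le O(j\theta^{3/2})\sum_{F\in\mathcal F}\rho(F)^{3/2-\eta}+n^{-1/2}.
\end{equation}
For $0<\epsilon<1$, the classes of density below $\epsilon\theta$ contribute $O(\epsilon^{0.4}\theta^{1/2})$ to the sum.

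We claim that, with suitable constants, the following event $\mathcal E$ has probability $\Omega(1)$: the isometry $g$ is regular, $a\not\equiv c$, and the classes of $c$ and of $d$ have density $\Omega(\theta)$.

First apply \eqref{psi} to $Z$ and all classes of $Y'$. Here $\psi\ge\theta/4$ by \eqref{E2}, so the sum is $\Omega(\theta^{1/2})$. Hence, for a constant $\epsilon_1>0$, the classes of $Y'$ of density at least $\epsilon_1\theta$ have total density $\Omega(1)$. There are at most $1/(\epsilon_1\theta)$ of them, and by \eqref{E2} they contain $d$ with probability $\Omega(1)$. Now apply \eqref{psi} to them and to the classes of $X'$ of density below $\epsilon_2\theta$. This gives $\psi=O(\epsilon_2^{0.2}/\epsilon_1)$, which is negligible for a small constant $\epsilon_2$. If $\theta$ is below a sufficiently small constant, then \eqref{coll} completes the proof of the claim.

Otherwise $\theta=\Omega(1)$, and we show that $\Pr[c\in Z,\ a\notin Z]=\Omega(1)$. If $\theta\le1-\tau/4$, this follows from \eqref{E1}, applied to $\{Z,X'\setminus Z\}$ and $\{Y'\}$. If $\theta>1-\tau/4$, it follows because $\Pr[a\not\equiv c]\ge\tau/2$ by the choice of $y$, while $\Pr[a,c\notin Z]\le\tau/4$ by \eqref{E1}. By \eqref{psi} with $j=1$, we may again neglect the classes of $Y'$ of small density. This proves the claim.

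The expected fraction of $S'_g$ that is congruent to $c$ is $O(\theta)$, by \eqref{coll}. So we can add to $\mathcal E$ the condition that this fraction is $O(\theta)$, and keep $\Pr[\mathcal E]=\Omega(1)$. The event $\mathcal E$ allows $O(\theta^{-2})$ pairs of classes for $(c,d)$. By Cauchy--Schwarz, with probability $\Omega(\theta^2)$ both samples satisfy $\mathcal E$ and also $c\equiv\tilde c$ and $d\equiv\tilde d$. In this case
$$(\lambda-\tilde\lambda)(c-a)=(d-\tilde d)-\tilde\lambda(c-\tilde c)\equiv0,$$
and so $v(\lambda-\tilde\lambda)>0$. On the other hand, given $a,g,\tilde g,c$, the probability that $\tilde c\equiv c$ and the second sample satisfies $\mathcal E$ is $O(\theta)$. Hence $\theta^2=O(\phi\theta)$, as required.
\end{proof}

\subsection{Proof of Proposition~\ref{additive}}

Let $\phi_0>0$ be a small constant. For $z\in\Z[i]$, let $T(z)$ be the set of small primes with $\phi_\pi\ge\phi_0$ or $v_\pi(z)\ne y_\pi$. By Lemma~\ref{local} and \eqref{budget}, the expectation of $|T(a-c)|$ is $O(\log r)$.

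Call a small prime $\pi\notin T(a-c)$ \emph{hidden} if it divides the denominator of $\lambda$. Then $v_\pi(b-d)<y_\pi$, so $b$ or $d$ lies outside $Y^*$. By \eqref{E1}, the isometries $g$ for which more than a $\gamma$-fraction of $g(S'_g)$ lies outside $Y^*$ have total probability $O(\phi_\pi^{1.4})$. For $\phi_\pi<\phi_0$, the prime $\pi$ is therefore hidden with probability at most $2\gamma\phi_\pi+O(\phi_\pi^{1.4})\le3\gamma\phi_\pi$. By \eqref{budget} and Markov's inequality, the following holds with probability at least $0.9$: we have $a\ne c$ and $|T(a-c)|=O(\log r)$, and the product of the hidden primes has norm $\lesssim1$.

Given $z=a-c$, we count the rotations that are possible in this event. There are $\lesssim1$ choices for the set of hidden primes. By Lemma~\ref{div}, there are then $r^{o(1)}$ choices for the part of the denominator of $\lambda$ made of small primes. The rest of the denominator is a product of at most $\gamma B\log r/\log L$ primes, each among the $O(L)$ prime factors of $z$. This leaves at most $r^{2\gamma B}$ choices. So there are $\lesssim1$ choices for $\lambda$. The same argument applies to $b-d$ and $\lambda^{-1}$.

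We have found $\gtrsim n^3$ quadruples, with points in $\mathcal S$, among which each value of $a-c$ occurs with $\lesssim1$ values of $b-d$, and vice versa. Decompose $X$ and $Y$ by Lemma~\ref{decomp}. By Cauchy--Schwarz, $\lesssim n^3\Theta^{-1/4}$ of these quadruples have $a\in X_0$ or $b\in Y_0$. For a suitable $\Theta\lesssim1$, this is at most half of them. So there are pieces $U,V$, other than $X_0,Y_0$, such that $\gtrsim n^3$ quadruples have $a\in U$ and $b\in V$.

Thus $\sum_{g\in\mathcal S}|U\cap g^{-1}V|\gtrsim n^3/k$. There are $O(n^3/k^2)$ terms, each at most $2k$, so $\gtrsim n^3/k^2$ of them are $\gtrsim k$. At most $n^2/k$ members of $\mathcal S$ have a given rotation, since their graphs are disjoint. Hence these terms involve $\gtrsim n/k=r$ rotations. \hfill$\square$

\section{From rotations to a long line}\label{sec:proof}

Take $U,V,\Lambda$ from Proposition~\ref{additive}. We may assume that $|\Lambda|\le r$. Put
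$$\Delta:=U-U,\qquad\Delta':=V-V,\qquad G_\lambda:=2\Delta\cap\lambda^{-1}(2\Delta'),$$
where $2\Delta=\Delta+\Delta$, and similarly for $3\Delta$ and $4\Delta$. Write $Z\preceq Z'$ if $Z$ can be covered by $\lesssim1$ translates of $Z'$, and $Z\preceq_rZ'$ if $\lesssim r$ translates suffice.

By Lemma~\ref{ruzsa}, $4\Delta\preceq\Delta$ and $4\Delta'\preceq\Delta'$. A translate of $\Delta$ meets a translate of $\lambda^{-1}\Delta'$ inside a translate of $G_\lambda$. Hence $G_\lambda+G_\lambda\preceq G_\lambda$. Since $W_\lambda-W_\lambda\subset G_\lambda$, the covering lemma also gives
\begin{equation}\label{index}
\Delta\preceq_rG_\lambda,\qquad\Delta'\preceq_r\lambda G_\lambda\qquad(\lambda\in\Lambda).
\end{equation}
A pair $(z,z')\in3\Delta\times3\Delta'$ with $|z|=|z'|\ne0$ yields $|\Delta||\Delta'|$ quadruples in $4\Delta$ and $4\Delta'$. By Theorem~\ref{GK}, there are $\lesssim n$ such pairs. In particular $\sum_{\lambda\in\Lambda}|G_\lambda|\lesssim n$. After discarding half of $\Lambda$, we have $k\lesssim|G_\lambda|\lesssim k$ for all $\lambda\in\Lambda$.

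\subsection{A set of digits}

We first show that many of the sets $G_\lambda$ are essentially similar to one another. This uses a second reduction modulo primes.

\begin{lemma}\label{mult}
There are $\lambda_1\in\Lambda$ and a set $\mathcal M\subset\Q(i)^*$ of $\gtrsim r$ numbers $\mu$ of height $r^{O(B)}$, with distinct ratios $\mu/\bar\mu$, such that $G:=G_{\lambda_1}$ and $\Delta'':=\lambda_1^{-1}\Delta'$ satisfy
$$\mu G\preceq\Delta,\qquad\bar\mu G\preceq\Delta'',\qquad\mu^{-1}G\preceq_rG,\qquad\bar\mu^{-1}G\preceq_rG\qquad(\mu\in\mathcal M).$$
\end{lemma}
\begin{proof}
Consider the $\gtrsim r$ primes $p\equiv3\pmod4$ between $|\Lambda|/20$ and $|\Lambda|/10$. Modulo $p$, the rotations fall into at most $p+1$ classes. Put
$$N(p,\lambda):=|\{(z,z')\in3\Delta\times3\Delta'\mid z'\equiv\lambda z\!\!\pmod p\}|.$$
We claim that for at least half of the pairs $(p,\lambda)$, we have $N(p,\lambda)\lesssim k^2$ and the class of $\lambda$ contains at least three members of $\Lambda$. The latter condition fails for at most a quarter of the pairs.

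A nonzero Gaussian integer of modulus $n^{O(A)}$ is divisible by $\lesssim1$ of our primes. So, for $99\%$ of the primes, each of $3\Delta,3\Delta'$ contains $\lesssim k$ multiples of $p$. For these primes, the pairs with $z\equiv0$ contribute $\lesssim k^2$ to $N(p,\lambda)$. A pair with $z\not\equiv0$ is counted for at most one class modulo $p$, and only if $p$ divides $|z|^2-|z'|^2$. Summed over all primes and classes, these pairs contribute $\lesssim n^2+rn\lesssim n^2$. Thus, for any $T\ge1$, they contribute more than $Tk^2$ for only $\lesssim r^2/T$ choices of a prime and a class. The squares of the numbers of members of $\Lambda$ in the classes, summed over all primes, are $\lesssim r^2$. By Cauchy--Schwarz, the exceptional classes account for $\lesssim r^2/\sqrt T$ pairs $(p,\lambda)$. A suitable $T\lesssim1$ proves the claim.

Fix $\lambda_1$ for which at least half of the primes have these two properties. For each such prime choose $\lambda_2,\lambda_3\in\Lambda$ so that $\lambda_1,\lambda_2,\lambda_3$ are distinct and congruent modulo $p$. A given $\lambda_2$ arises from $\lesssim1$ primes, so we obtain $\gtrsim r$ triples with distinct $\lambda_2$. For each of them consider the map
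$$W_{\lambda_1}\times W_{\lambda_2}\times W_{\lambda_3}\ni(z_1,z_2,z_3)\mapsto(z_1+z_2+z_3,\ \lambda_1z_1+\lambda_2z_2+\lambda_3z_3).$$
The difference of any two points of the image is counted by $N(p,\lambda_1)$. So the image has $\lesssim k^2$ points, and some fiber has $\gtrsim k$ points. On this fiber $z_1$ determines the triple, and $z_2-\mu z_1$ is constant, where
$$\mu:=\frac{\lambda_3-\lambda_1}{\lambda_2-\lambda_3}.$$
Since $\bar\lambda_i=\lambda_i^{-1}$, we have $\lambda_1\bar\mu=\lambda_2\mu$. In particular, the ratios $\mu/\bar\mu$ are distinct.

The fiber gives a set $W\subset W_{\lambda_1}$ with $|W|\gtrsim k$ such that $\mu W$ lies in a translate of $W_{\lambda_2}$. Then $|G+W|\lesssim k$ and $|G_{\lambda_2}+\mu W|\lesssim k$. By the covering lemma,
$$\mu G\preceq\mu(W-W)\subset G_{\lambda_2}\preceq\mu(W-W)\subset\mu G.$$
This gives $\mu G\preceq\Delta$ and $\lambda_1\bar\mu G=\lambda_2\mu G\preceq\Delta'$. With \eqref{index}, it also gives $G\preceq\Delta\preceq_r\mu G$ and $\lambda_1G\preceq\Delta'\preceq_r\lambda_2\mu G=\lambda_1\bar\mu G$.
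\end{proof}

\begin{lemma}\label{digits}
There are $\mu\in\mathcal M$ and $\mathcal D\subset\mathcal M$ with $|\mathcal D|\gtrsim r$ such that, for every $j\ge1$, the $|\mathcal D|^j$ real numbers
\begin{equation}\label{xi}
\xi=\sum_{l=1}^j\big(x_l\,\mu^{-l}+\bar x_l\,\bar\mu^{-l}\big),\qquad x_1,\dots,x_j\in\mathcal D,
\end{equation}
are distinct.
\end{lemma}
\begin{proof}
For $s\in\mathcal M+\mathcal M$ we have $sG\preceq\Delta$. So some line of slope $s$ in $\C^2$ contains $\gtrsim k$ points of $G\times\Delta$. Shifting it vertically by the elements of $\Delta$ gives $|\Delta|$ lines of slope $s$, each with $\gtrsim k$ points of $G\times2\Delta$. By Theorem~\ref{ST}, there are $\lesssim n^2/k$ lines this rich. Hence $|\mathcal M+\mathcal M|\lesssim r$.

Next we find a common denominator. The equation $x=x'+x''-x'''$ has $\gtrsim r^3$ solutions in $\mathcal M$. Call an ideal of $\Z[i]$ \emph{popular} if it divides the denominators of at least $r/T$ elements of $\mathcal M$. Every denominator has $r^{o(1)}$ divisors. So there are $\lesssim T$ popular ideals, and $\lesssim r^2/T$ pairs of elements whose denominators have an unpopular greatest common divisor. For a suitable $T\lesssim1$, in at least half of the solutions the denominator of $x$ has a popular greatest common divisor with each of the other three denominators. It is the least common multiple of these three ideals, so it has $\lesssim1$ possible values. Therefore a set $\mathcal M'$ of $\gtrsim r$ elements of $\mathcal M$ has a common denominator $\beta$.

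For $\mu\in\mathcal M'$, let $q(\mu)$ be the part of the numerator of $\mu/\bar\mu$ that is coprime to $\beta\bar\beta$. By Lemma~\ref{div}, $q(\mu)$ takes $\gtrsim r$ values up to units. For distinct $x,x'\in\mathcal M'$, the number $\beta(x-x')$ has $r^{o(1)}$ divisors. So we can choose $\mu$ such that $\lesssim r$ pairs of elements of $\mathcal M'$ are congruent modulo $q(\mu)$. Let $\mathcal D\subset\mathcal M'$ consist of $\gtrsim r$ pairwise incongruent elements.

Suppose that two sequences $(x_l),(x'_l)$ give the same $\xi$, and let $l$ be the largest index at which they differ. Let $\pi\mid q(\mu)$, and put $u=v_\pi(\mu)$ and $u'=v_\pi(\bar\mu)$. Then $u>u'\ge0$ and $v_\pi(q(\mu))=u-u'$. All elements of $\mathcal D$ and their conjugates are integral at $\pi$. Comparing $(x_l-x'_l)\mu^{-l}$ with the other terms of the difference gives
$$v_\pi(x_l-x'_l)-lu\ge\min\big(-(l-1)u,\,-lu'\big),$$
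so $v_\pi(x_l-x'_l)\ge u-u'$. Hence $x_l\equiv x'_l\pmod{q(\mu)}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Take $\mu$ and $\mathcal D$ from Lemma~\ref{digits}. We can choose $t=r^{C_1\gamma}\geq 2$, with $C_1$ depending only on $A$, so that the following hold.
\begin{enumerate}
\item[(i)] $|\mathcal D|\ge r/t$, $|G|\ge n/(rt)$ and $|U+2\Delta|\le t|U|$.
\item[(ii)] Each of $\mu^{-1}G$ and $\bar\mu^{-1}G$ is covered by $rt$ translates of $G$.
\item[(iii)] For $x\in\mathcal D$, each of $xG$ and $2\Delta$ is covered by $t$ translates of $\Delta$, and each of $\bar xG$ and $2\Delta''$ is covered by $t$ translates of $\Delta''$.
\item[(iv)] $\Delta+\Delta''$ is covered by $rt$ translates of $\Delta$ (by \eqref{index}).
\end{enumerate}
Let $j$ be the largest integer with $(r^2t^8)^{j+1}\le n$. As $\delta$ and $\gamma$ are small, $j\ge1$.

Starting from $G$, apply (ii) and the pigeonhole principle $2j$ times. We obtain $W\subset G$ such that each of $\mu^{-l}W$ and $\bar\mu^{-l}W$, for $1\le l\le j$, lies in a translate of $G$, and
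$$|W|\ge n/(rt)^{2j+1}\ge2rt^{5j}.$$
Let $\xi$ be as in \eqref{xi}. By (iii) and (iv), $\xi W$ is covered by $rt^{5j}$ translates of $\Delta$. So $\xi(w-w')\in2\Delta$ for at least $|W|^2/(2rt^{5j})$ pairs of distinct $w,w'\in W$. By averaging, a single pair $w\ne w'$ works for at least $(r/t^6)^j/(2r)$ values of $\xi$. These values are real, so $2\Delta$ contains a set $\Xi$ of this many collinear points.

By (i), some element of $U+2\Delta$ has at least $|\Xi|/t$ representations as a sum of a point of $U$ and a point of $\Xi$. The corresponding points of $U$ are collinear. Since $r/t^6\ge(r^2t^8)^{1/2-5C_1\gamma}$ and $(r^2t^8)^{j+2}>n$, their number is at least
$$\frac{(r/t^6)^j}{2rt}\ge\frac{n^{1/2-5C_1\gamma}}{r^4}\ge\frac1{16}\,n^{1/2-5C_1\gamma-16\delta}\ge n^{1/2-\eps}.$$
As $U\subset X$ and $X$ is similar to $P$, this completes the proof. \hfill$\square$

\begin{proof}[Proof of Corollary~\ref{cover}]
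Fix $\eps>0$. For large $n$, every subset of $P$ with at least $n/\sqrt{\log\log n}$ points satisfies the hypothesis of Theorem~\ref{main}, with $A+1$ and $\eps/2$ in place of $A$ and $\eps$. It therefore contains $n^{1/2-\eps}$ collinear points. Remove such lines one at a time. After at most $n^{1/2+\eps}$ steps, fewer than $n/\sqrt{\log\log n}$ points remain.
\end{proof}

\appendix
\section{Tools from combinatorics and number theory}

For finite nonempty $U,V\subset\C$, the \emph{Ruzsa distance} is $d(U,V):=\log\big(|U-V|/\sqrt{|U||V|}\big)$. The next lemma, and the Balog--Szemer\'edi--Gowers theorem, can be found in \cite{TV}.

\begin{lemma}\label{ruzsa}
The Ruzsa distance satisfies the triangle inequality. If $|U-U|\le T|U|$, then every sum of $s$ sets $\pm U$ has at most $T^{O(s)}|U|$ elements. Every finite set $Z$ is covered by at most $|Z+W|/|W|$ translates of $W-W$ (the covering lemma).
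\end{lemma}

\begin{lemma}\label{decomp}
Let $X\subset\C$ have $n$ points and let $\Theta\ge2$. There is a partition $X=X_0\cup X_1\cup\dots\cup X_s$ with $|X_i|\ge n/\Theta^{O(1)}$ and $|X_i-X_i|\le\Theta^{O(1)}n$ for $i\ge1$, and with
$$\sum_z|\{(a,c)\in X_0\times X\mid a-c=z\}|^2\le n^3\Theta^{-1/2}.$$
\end{lemma}
\begin{proof}
While the remaining set has more than $n^3/\Theta$ solutions of $a-c=a'-c'$, remove from it a piece given by the Balog--Szemer\'edi--Gowers theorem. Let $X_0$ be what is left. By Cauchy--Schwarz, the displayed sum is at most $(n^3/\Theta)^{1/2}(n^3)^{1/2}$.
\end{proof}

\begin{theorem}[Petridis, Roche-Newton, Rudnev and Warren~\cite{PRRW}]\label{affine}
Let $\mathcal T$ be a finite set of invertible affine maps $z\mapsto\lambda z+z_0$ of $\C$, regarded as points $(\lambda,z_0)\in\C^2$. Suppose that at most $m$ of them have the same $\lambda$, and that at most $M$ lie on a complex line. Then $g^{-1}h=g'^{-1}h'$ has $O(m^{1/2}|\mathcal T|^{5/2}+M|\mathcal T|^2)$ solutions in $\mathcal T$.
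\end{theorem}

\begin{theorem}[Szemer\'edi and Trotter~\cite{ST}; T\'oth~\cite{Toth}]\label{ST}
For $N$ points in $\R^2$ or $\C^2$ and $s\ge2$, there are $O(N^2/s^3+N/s)$ lines that contain at least $s$ of the points.
\end{theorem}

\begin{lemma}\label{div}
Given $O(\log R)$ Gaussian primes, there are $R^{o(1)}$ Gaussian integers of norm at most $R$ composed of them. In particular, a nonzero Gaussian integer of norm at most $R$ has $R^{o(1)}$ divisors. A number $\lambda\in\Q(i)$ with $|\lambda|=1$ is determined up to a unit by its numerator, and also by its denominator.
\end{lemma}
\begin{proof}
For fixed $0<s<1$, the first count is at most $4R^s\prod_\pi(1-|\pi|^{-2s})^{-1}\leq R^s\exp(O_s((\log R)^{1-s}))$. For the last statement, note that $\lambda\bar\lambda=1$ forces the numerator and the denominator to be conjugate up to a unit.
\end{proof}

\end{document}
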